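# On derived equivalences between truncated Jacobian algebras of dimer models

Claude

*Autonomous unpublished manuscript*

**Abstract.** A perfect matching of a consistent dimer model determines a grading of the Jacobian algebra and a lattice point of the perfect matching polygon. Nakajima proved that internal perfect matchings at the same point are connected by mutations, so that the degree zero parts are derived equivalent. We treat arbitrary perfect matchings, including the boundary ones, whose algebras are infinite dimensional. We show that derived equivalence of these algebras, unimodular equivalence of the pointed polygons, and mutation equivalence all coincide. We then show that mutations account for every derived equivalence: a tilting complex over one of these algebras whose endomorphism algebra is again of this form is an iterated silting mutation of the algebra. We also determine when mutations of perfect matchings and of dimer models alone suffice.

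## 1. Introduction

A *dimer model* $\Gamma$ is a bipartite graph that divides the real two-torus $\mathbb T$ into polygons. Its dual quiver $Q$ carries a potential, and when $\Gamma$ is consistent the Jacobian algebra $\Lambda$ is a non-commutative crepant resolution of a $3$-dimensional Gorenstein toric singularity. This paper compares the combinatorial mutations of dimer models with the derived equivalences of the algebras they define.

### 1.1. Background: Mutations of internal perfect matchings

We regard a perfect matching $D$ as a set of arrows of $Q$. Its indicator function $d_D$ grades $\Lambda$, and $A_D=\Lambda_0$ is the *truncated Jacobian algebra*. The matching also determines a lattice point of the perfect matching polygon, and it is called *internal* if that point is interior. This happens exactly when $A_D$ is finite dimensional, and then $A_D$ is $2$-representation infinite [Nak, Proposition 3.5]. Our starting point is the following.

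**Theorem 1.1** ([Nak, Theorems 1.8–1.10]). *Two internal perfect matchings of a consistent dimer model are connected by mutations if and only if they lie at the same lattice point. In that case their truncated Jacobian algebras are derived equivalent. The derived equivalence also holds for internal perfect matchings at the same point of two mutation equivalent dimer models.*

Ishii and Ueda [IU2] obtained these equivalences from a tilting bundle on a proper toric stack, for any two consistent dimer models with the same polygon. Any two such models are in fact mutation equivalent [GK, GG]. Higher dimensional analogues of Theorem 1.1 are studied in [DG, Tom].

### 1.2. Background: Derived equivalences and mutations

Theorem 1.1 leaves three questions. What happens for perfect matchings that are not internal? Are there other derived equivalent pairs? Does every derived equivalence come from mutations?

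For internal perfect matchings, the second question belongs to Bondal–Orlov reconstruction [BO], extended to proper stacks by Kawamata [Kaw] and Ito–Olander [ItO]. The difficulty in the third is that there are twist functors which do not preserve vector bundles. Groups of autoequivalences containing such twists are described in [IUe, BP, ItO].

Knowing generators of such a group does not decide whether they are realized by mutations. Indeed, an autoequivalence can move a full exceptional sequence out of its mutation class [CHS, Nor]. On the positive side, Ishii, Okawa and Uehara [IOU] realized the spherical twists of the second Hirzebruch surface by mutations of exceptional sequences. For del Pezzo surfaces, see also [NV, Bou].

### 1.3. Main results

We answer the three questions. Let $\Delta(\Gamma,D)$ be the perfect matching polygon, translated so that $D$ lies at the origin. For a general $D$, we mutate at a strongly connected component of the quiver $Q_D=Q\setminus D$ (Subsection 4.1). When $D$ is internal, the components are single vertices and this is the mutation of [Nak].

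**Theorem 1.2** (see Theorem 5.3). *Let $D$ and $D'$ be arbitrary perfect matchings of consistent dimer models $\Gamma$ and $\Gamma'$. The following are equivalent.*

1. *$A_D$ and $A_{D'}$ are derived equivalent.*
2. *An element of $\mathrm{GL}_2(\mathbb Z)$ maps $\Delta(\Gamma,D)$ onto $\Delta(\Gamma',D')$.*
3. *$(\Gamma,D)$ and $(\Gamma',D')$ are related by mutations of perfect matchings, mutations of dimer models, and a homeomorphism of $\mathbb T$.*

The principal result concerns the equivalences themselves. A sequence of mutations as in (3) produces a tilting complex over $A_D$, which we call *combinatorial*.

**Theorem 1.3** (see Theorem 5.7). *Let $D$ be an arbitrary perfect matching of a consistent dimer model $\Gamma$. Consider the tilting complexes $T$ over $A_D$ whose endomorphism algebra is a truncated Jacobian algebra of some consistent dimer model.*

1. *Every such $T$ is obtained from $A_D$ by iterated silting mutation. If $D$ is internal, irreducible mutations suffice.*
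2. *All such $T$ are shifts of combinatorial tilting complexes if and only if every side of $\Delta(\Gamma,D)$ not containing the origin has lattice length one.*

For internal $D$, the condition in (2) says that the toric singularity is isolated [Nak, Lemma 4.1]. We do not decide whether silting complexes with arbitrary endomorphism algebra can be reached by mutation.

The reduction of Theorem 1.3 to twist functors follows the pattern of [IUe, BP, ItO], here on stacks that need not be proper. The main new step is Proposition 5.4, which expresses each twist by three silting mutations.

Section 2 collects the results we quote. Section 3 attaches a tilting bundle to every perfect matching, and Section 4 shows that these bundles are connected by mutations. Section 5 proves the two theorems.

### 1.4. Notation and conventions

We work over $\mathbb C$, and all equivalences are $\mathbb C$-linear. As in [Nak], modules are left modules, and paths and morphisms are composed from left to right. All dimer models are consistent, which is the same as minimal in the sense of [GK].

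Join and split moves at $2$-valent nodes do not affect faces, zigzag paths, perfect matchings or the graded algebra $\Lambda$, and we use them tacitly. A homeomorphism of $\mathbb T$ transports $Q$ with the directions of its arrows, so it exchanges the two colors if it reverses orientation.

## 2. Preliminaries

### 2.1. Perfect matchings and zigzag paths

The quiver $Q$ and its *small cycles*, which surround the nodes of $\Gamma$, form a cell decomposition of $\mathbb T$. A perfect matching is the same as a function $Q_1\to\mathbb Z_{\ge0}$ with sum $1$ on each small cycle. Hence $d_P-d_D$ is a cocycle for every perfect matching $P$. The polygon $\Delta=\Delta(\Gamma,D)$ is the convex hull of the classes of these cocycles in $H^1(\mathbb T,\mathbb Z)$.

Let $v_1,\dots,v_n$ be its vertices in cyclic order. We call $[v_i,v_{i+1}]$ *side $i$*, and write $\ell_i$ for its lattice length.

**Proposition 2.1** (see [Nak, Subsections 2.2 and 2.3], [Bro, GK]). *Each $v_i$ comes from a unique perfect matching $D_i$. The zigzag paths split into classes $Z_1,\dots,Z_n$, where $Z_i$ consists of $\ell_i$ disjoint parallel simple closed curves. With the direction of the cyclic order fixed suitably, $d_{D_{i+1}}(a)-d_{D_i}(a)$ equals $1$ if the arrow $a$ crosses a path of $Z_i$ from right to left, $-1$ if it crosses from left to right, and $0$ otherwise.*

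The paths of $Z_i$ cut $\mathbb T$ into $\ell_i$ annuli, which we call *$i$-strips*. Every edge lies on two zigzag paths, and these belong to different classes. Hence $\{i\mid a\in D_i\}$ is a non-empty proper cyclic interval for each arrow $a$.

**Proposition 2.2** ([Bro, Theorem 7.1], [AIR, Proposition 6.1]). *The graded bimodule $\Lambda$ has a projective resolution of length three. Its generators are indexed successively by the vertices, the arrows $a$, the relations $\partial_aW$, and the vertices, with degrees $0$, $d_D(a)$, $1-d_D(a)$ and $1$. Moreover $\mathbf R\mathrm{Hom}_{\Lambda^e}(\Lambda,\Lambda^e)\cong\Lambda(1)[-3]$.*

In particular, $\Lambda$ and $A_D$ have finite global dimension.

### 2.2. Moves of dimer models

By a *move* we mean an isotopy, or a mutation (spider move) at a quadrilateral face. Moves preserve consistency and the polygon, and they carry the zigzag paths along.

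**Theorem 2.3.**

1. ([GK, Theorem 2.5]; see also [GG].) *Two dimer models with the same polygon are connected by moves.*
2. ([GI], the surjectivity part of the main theorem.) *Number the lifts to $\mathbb R^2$ of the paths in $Z_i$ from right to left. A sequence of moves from $\Gamma$ to itself shifts this numbering by an integer $m_i$. Every $(m_i)\in\mathbb Z^n$ with $\sum m_i=0$ occurs.*
3. ([GR, Section 4].) *If $\ell_i\ge2$, then some dimer model with polygon $\Delta$ has an $i$-strip that is a cyclic chain of hexagons.*

Statement (2) is formulated in [GI] modulo translations by $H_1(\mathbb T,\mathbb Z)$, which are themselves isotopies. In (3), consecutive hexagons share an edge with trivalent ends, and their remaining edges form two paths of $Z_i$. We call such a strip *thin*.

### 2.3. Silting mutation

In the categories we use, the total space $\mathrm{Hom}^\bullet(F,F')$ is finitely generated over a commutative noetherian ring, so the approximations below exist. Silting objects are considered up to additive closure.

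Let $V\oplus W$ be silting, and let $W^*$ be the cone of a left $\mathrm{add}\,V$-approximation of $W$. Then $V\oplus W^*$ is silting, and it is called the *left mutation at $W$* [AI]. Right mutation is the inverse operation. A mutation is *irreducible* if $W$ is indecomposable. The choice $V=0$ gives the shift.

**Lemma 2.4.** *Let $V\oplus W$ be silting.*

1. *If $V\oplus W'$ is silting and $W'\cong W[m]$ in the quotient by $\mathrm{thick}\,V$, with $m\ge0$, then $V\oplus W'$ is obtained by $m$ left mutations keeping $V$.*
2. *Suppose that the category is Hom-finite, that $V\oplus W$ is basic, and that $W=\bigoplus W_r$ with $W_r$ indecomposable. If every map $W_s\to W_r$ with $s>r$ factors through $\mathrm{add}\,V$, then the left mutation at $W$ is a composite of irreducible mutations.*

*Proof.* Left mutation induces the shift in the quotient. A silting object containing $V$ is determined by its image there [IY, Theorem 3.7]. This gives (1).

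For (2), the defining triangles identify $\mathrm{Hom}(W_s^*,W_r[1])$ with $\mathrm{Hom}(W_s,W_r)$ modulo maps through $\mathrm{add}\,V$. They also show that all other positive extensions between $W$ and $W^*$ vanish. So each $V\oplus\bigoplus_{r\le q}W_r\oplus\bigoplus_{r>q}W_r^*$ is silting. Apply (1) to consecutive values of $q$. ∎

## 3. Perfect matchings giving tilting bundles

### 3.1. The toric stack of a pointed polygon

Fix a lattice polygon $\Delta$ containing $0$. Embed $M=H_1(\mathbb T,\mathbb Z)$ in $\mathbb Z^n$ by $m\mapsto(\langle m,v_i\rangle)_i$, and put $L=\mathbb Z^n/M$. This group grades $S=\mathbb C[x_1,\dots,x_n]$. The element $c=\deg(x_1\cdots x_n)$ has infinite order. Set
$$S_{[\mu]}=\bigoplus_{m\in\mathbb Z}S_{\mu+mc}\quad(\mu\in L),\qquad R=S_{[0]}.$$
Then $R$ is the toric ring of the cone over $\Delta$, and $S$ with its $L/\mathbb Zc$-grading is the Cox ring of $R$. The monomials of $R_m$ correspond to the integral affine functions that are non-negative on $\Delta$ and take the value $m$ at $0$. Let $f_i\in R$ be the monomial of the primitive such function vanishing on side $i$.

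Let $G=\mathrm{Hom}(L,\mathbb C^\times)$, and define
$$X=\big[(\operatorname{Spec}S\setminus V(R_{>0}S))/G\big].$$
This is a smooth toric stack of dimension two with coarse space $\operatorname{Proj}R$. It carries line bundles $\mathcal O(\mu)$ for $\mu\in L$.

Let $\Sigma$ be the union of the sides not containing $0$. A point of $\operatorname{Spec}S$ lies over $X$ exactly when its vanishing coordinates are among the two belonging to some side in $\Sigma$. For such a side $i$ we have the chart
$$X_i=\{f_i\ne0\}=[\operatorname{Spec}\mathbb C[x_i,x_{i+1}]/G_i],$$
where $G_i$ has the finite character group $L_i=L/\langle\deg x_j\mid j\ne i,i+1\rangle$. Let $y_i$ be the origin of this chart.

For every side $i$, the map $a\mapsto a_{i+1}-a_i$ defines a surjection
$$\delta_i:L\to\mathbb Z/\ell_i,$$
which induces $L_i/\mathbb Zc\cong\mathbb Z/\ell_i$. For a side in $\Sigma$, the kernel $H_i\subset G_i$ of the character $c$ is therefore the diagonal subgroup of $\mathrm{SL}_2$ of order $\ell_i$. It acts freely away from the origin.

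We call $y_i$ *special* if $\ell_i\ge2$. At every other closed point of $X$, the stabilizer acts faithfully on $\mathcal O(c)$.

### 3.2. Markings and tilting bundles

Let $\Delta(\Gamma,D)=\Delta$. For an arrow $a$, put $x^a=\prod_{i:\,a\in D_i}x_i$. A *marking* of $(\Gamma,D)$ is a map $\rho:Q_0\to L$ such that
$$\rho_{\mathrm{hd}\,a}-\rho_{\mathrm{tl}\,a}=\deg x^a-d_D(a)\,c\qquad(a\in Q_1).$$
The cocycle $(d_{D_i}-d_D)_i$ has its periods in $M$, so markings exist and are unique up to adding a constant. By Proposition 2.1, the fibers of $\delta_i\circ\rho$ are exactly the $i$-strips. We call
$$E=E^\rho=\bigoplus_{k\in Q_0}E_k,\qquad E_k=\mathcal O(\rho_k),$$
a *dimer bundle*. The standard description of $\Lambda$ as a non-commutative crepant resolution reads as follows.

**Proposition 3.1** ([Bro, Boc, IU1]). *The assignment $a\mapsto x^a$ gives graded isomorphisms $e_j\Lambda e_k\cong S_{[\rho_k-\rho_j]}$. These are maximal Cohen–Macaulay $R$-modules, and the center of $\Lambda$ is $R$.*

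For internal $D$, the tilting statement below is due to Ishii and Ueda [IU2].

**Proposition 3.2.** *For every perfect matching $D$, we have $\mathbf R\mathrm{Hom}(E,E(mc))=\Lambda_m$ for $m\ge0$, and $\mathrm{thick}\,E=\mathcal D^b(X)$. Hence $\mathcal D^b(X)\cong\mathcal D^b(\mathrm{mod}\,A_D)$.*

*Proof.* **(Step 1)** For a subcomplex $\Sigma'\subset\partial\Delta$, let $U_{\Sigma'}\subset\mathbb C^n$ consist of the points whose vanishing coordinates form a possibly empty face of $\Sigma'$. For $a\in\mathbb Z^n$, let $\Sigma'_a$ be the full subcomplex on the vertices with $a_i<0$. By [CLS, Theorem 9.1.3],
$$H^q(U_{\Sigma'},\mathcal O)_a\cong\widetilde H^{q-1}(\Sigma'_a,\mathbb C).$$
Suppose that $a$ has degree $\rho_k-\rho_j+mc$ with $m\ge0$. The set $U_{\partial\Delta}$ is the preimage of the complement of the torus-fixed point of $\operatorname{Spec}R$. So the Cohen–Macaulay property shows that $(\partial\Delta)_a$ is connected or empty.

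Let $F$ be the smallest face of $\Delta$ containing $0$. We claim that
$$a_i\ge0\ \text{ for some vertex } v_i \text{ of } F.\tag{3.1}$$
Otherwise $-a-(1,\dots,1)$ is non-negative at the vertices of $F$. Add to it a large multiple of a linear function that is non-negative on $\Delta$ and vanishes exactly on $F$. We obtain a monomial of degree $\rho_j-\rho_k-(m+1)c$. This is an element of $\Lambda$ of negative degree, which is impossible.

It follows that either $a\ge0$ and $\Sigma_a$ is empty, or $\Sigma_a$ is contractible. The formula for $\Sigma'=\Sigma$ now gives the first assertion.

**(Step 2)** Since $\delta_i\circ\rho$ is surjective, the elements $\rho_k+mc$ exhaust $L_i$. So the functor $\bigoplus_m\mathrm{Hom}_{X_i}(E,-(mc))$ is exact and faithful on $\mathrm{coh}\,X_i$. A complex of finite sums of modules $\Lambda e_k(m)$ defines a complex of sums of bundles $E_k(mc)$, and this functor returns its localization at $f_i$. Hence the complex of bundles is exact if the homology of the complex of modules is $R_{>0}$-torsion.

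Minimal graded projective resolutions exist and have such terms, because $\Lambda$ is also positively graded by the total degree in the $x_i$. Resolving $\bigoplus_kS_{[\mu-\rho_k]}$ gives a finite resolution of $\mathcal O(\mu)$ by sums of bundles $E_k(mc)$. These bundles therefore generate $\mathcal D^b(X)$.

By Proposition 2.2, the minimal resolution of $\Lambda/\Lambda_{>0}$ is generated in degrees $0$ and $1$. So that of $\Lambda_{>0}$ is generated in degree $1$, which gives $E(c)\in\mathrm{thick}\,E$. The same argument for $\Lambda^{\rm op}$ and $E^\vee$ gives $E(-c)\in\mathrm{thick}\,E$. Thus $E$ generates. ∎

**Lemma 3.3.** *Let $E'$ be a dimer bundle on the stack $X'$ of another pointed polygon. Let $T\in\mathcal D^b(X)$ be a tilting object with $\mathrm{End}\,T\cong\mathrm{End}\,E'$. Then there is an equivalence $\Phi:\mathcal D^b(X')\to\mathcal D^b(X)$ with $\Phi E'\cong T$ and $\Phi\circ(c')\cong(c)\circ\Phi$.*

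*Proof.* Put $A=A_D$. The components of $A\otimes^{\mathbf L}_\Lambda A$ of degrees $0$ and $1$ are $A$ and $\Lambda_1[1]$. Applying $-\otimes^{\mathbf L}_{\Lambda^e}A^e$ to the duality in Proposition 2.2 gives
$$\mathbf R\mathrm{Hom}_{A^e}(A\otimes^{\mathbf L}_\Lambda A,A^e)\cong(A\otimes^{\mathbf L}_\Lambda A)(1)[-3].$$
In degree zero this says $\mathbf R\mathrm{Hom}_{A^e}(A,A^e)[2]\cong\Lambda_1$. By Proposition 3.2, the functor $(c)$ corresponds to the derived tensor product with this bimodule.

By [Ric], we may take $\Phi$ to be given by a two-sided tilting complex. Such an equivalence commutes with tensoring by the inverse dualizing complex [Kel, Section 3]. ∎

## 4. Mutations of perfect matchings and of dimer models

### 4.1. Mutations of perfect matchings

For $h:Q_0\to\mathbb Z$, put $\partial h(a)=h(\mathrm{hd}\,a)-h(\mathrm{tl}\,a)$. The perfect matchings at the same lattice point as $D$ are the non-negative functions $d_D-\partial h$. Such a matching has the marking $\rho+hc$. We call two markings of $\Gamma$ *congruent* if they agree modulo $\mathbb Zc$.

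A *source component* is a strongly connected component $K$ of $Q_D$ that receives no arrow of $Q_D$ from outside. Then $d_D-\partial1_K$ is a perfect matching $\lambda_K^+(D)$, with marking $\rho+1_Kc$. We call this operation and its inverse *mutations of perfect matchings*. For internal $D$ the quiver $Q_D$ is acyclic, so this is [Nak, Definition 5.1].

The next proof is the height function argument of Propp [Pro].

**Lemma 4.1.** *Congruent markings $\rho$ and $\rho+hc$ are connected by mutations of perfect matchings. Moreover, $h$ is constant on the strongly connected components of $Q_D$.*

*Proof.* If $a\notin D$, then $h(\mathrm{tl}\,a)\ge h(\mathrm{hd}\,a)$, which gives the second claim. It also shows that the set where $h$ is maximal contains a source component $K$. If $h\ge0$ and $h\ne0$, mutate at $K$ and use induction on $\sum_kh(k)$. In general, this connects both markings to $\rho+mc$ for large $m$. ∎

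### 4.2. Mutations of dimer models

Let $k$ be a quadrilateral face, with incoming arrows $a_1,a_2$ and outgoing arrows $b_1,b_2$. Each path $a_rb_s$ lies on a small cycle, so $k$ has no loop. The mutated model $\Gamma'$ is obtained by replacing each $a_rb_s$ by an arrow $[a_rb_s]$, reversing the four arrows, and adding the small cycles $a_r^*[a_rb_s]b_s^*$.

A perfect matching $P$ avoids both $b_s$ or avoids both $a_r$. In the first case its *left mutation* $P'$ agrees with $P$ on the old arrows and has
$$d_{P'}([a_rb_s])=d_P(a_r)+d_P(b_s),\qquad d_{P'}(a_r^*)=1-d_P(a_r),\qquad d_{P'}(b_s^*)=0.$$
In the second case its *right mutation* is defined with the roles of $a$ and $b$ exchanged (cf. [Nak, Definition 6.12]). Every oriented cycle of $Q$ becomes a homologous cycle of the same degree, so both operations preserve lattice points.

**Lemma 4.2.** *Let $D'$ be a left or right mutation of $D$, and let $\rho$ be a marking of $(\Gamma,D)$. Then $(\Gamma',D')$ has a unique marking $\rho'$ that agrees with $\rho$ away from $k$. The bundle $E^{\rho'}$ is a silting mutation of $E^\rho$ at $E_k$.*

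*Proof.* Each $D_i$ contains exactly one of $a_1,a_2,b_1,b_2$. If it contained two, exchanging them for the other two would give a second matching at $v_i$. If it contained none, its left and right mutations would be two matchings of $\Gamma'$ at $v_i$. It follows that
$$x^{[a_rb_s]}=x^{a_r}x^{b_s},\qquad x^{b_1^*}=x^{b_2},\qquad x^{b_2^*}=x^{b_1}.$$
Thus $\rho$ satisfies the marking equations on the connected quiver $Q'\setminus\{k\}$, and this gives $\rho'$.

Consider the left mutation; the right one is dual. Then $\rho'_k=\rho_k+\deg(x^{b_1}x^{b_2})$. A zigzag path through $b_1$ also contains $a_1$ or $a_2$. By Proposition 2.1, we therefore cannot have $b_1\in D_i$ and $b_2\in D_{i\pm1}$. So $x^{b_1}$ and $x^{b_2}$ have no common zero on $X$, and their Koszul complex
$$0\to E_k\to E_{\mathrm{hd}\,b_1}\oplus E_{\mathrm{hd}\,b_2}\to\mathcal O(\rho'_k)\to0$$
is exact. Apply Proposition 3.2 and Lemma 2.4(1). ∎

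Markings can thus be carried along moves. The result modulo $\mathbb Zc$ depends only on the initial marking modulo $\mathbb Zc$.

**Lemma 4.3.** *Let $\rho$ and $\rho'$ be markings of pairs $(\Gamma,D)$ and $(\Gamma',D')$ with the same pointed polygon. Some sequence of moves from $\Gamma$ to $\Gamma'$ carries $\rho$ to a marking congruent to $\rho'$.*

*Proof.* By Theorem 2.3(1) we may assume $\Gamma=\Gamma'$. Then $\rho'-\rho$ is constant modulo $\mathbb Zc$.

Lift $\rho$ to a function $\tilde\rho$ on the faces of the universal cover, with values in $\mathbb Z^n/\mathbb Z(1,\dots,1)$ and increment $(d_{D_i}(a))_i$ along $a$. By Proposition 2.1, the difference of its coordinates $i+1$ and $i$ numbers the lifted $i$-strips from right to left. Under a move, the faces that are not mutated keep their value of $\tilde\rho$ and stay in their strips. So these numberings travel with the zigzag paths.

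A sequence as in Theorem 2.3(2) therefore changes $\tilde\rho$ by the constant $u$ with $u_{i+1}-u_i=-m_i$. Every constant arises in this way. ∎

A sequence of mutations of the two kinds carrying $\rho$ to $\rho'$ produces the tilting complex $\mathbf R\mathrm{Hom}(E^\rho,E^{\rho'})$ over $A_D$. These are the *combinatorial* tilting complexes of the introduction. By Lemmas 4.1 and 4.3, they correspond exactly to the dimer bundles on $X$.

### 4.3. Thin strips

Suppose that $\ell_i\ge2$ and that $\Gamma$ has a thin $i$-strip. Label its faces by $t\in\mathbb Z/w$. The only arrows between them are the arrows $u_t:t\to t+1$ dual to the shared edges. The two small cycles through $u_t$ are $u_tba$ and $u_tb'a'$, where $b$ and $b'$ leave the strip on opposite sides.

Let $U$ be the sum of the $E_k$ over the faces outside the strip. Let $\mathcal I$ be the ideal sheaf of $y_i$ if side $i$ lies in $\Sigma$, and put $\mathcal I=\mathcal O_X$ otherwise.

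**Lemma 4.4.** *If $b,b'\notin D$, there is an exact sequence*
$$0\to E_{t+1}\to U_t\to\mathcal I\otimes E_t\big((1-d_D(u_t))c\big)\to0,\qquad U_t\in\mathrm{add}\,U.$$

*Proof.* By Proposition 2.1, after possibly exchanging the primed and unprimed arrows, $x_i$ divides $x^b$ and $x^{a'}$, while $x_{i+1}$ divides $x^a$ and $x^{b'}$. We also have $x^bx^a=x^{b'}x^{a'}=x_1\cdots x_n/x^{u_t}$.

The support of this monomial is a proper cyclic interval. It splits in only one way into an interval containing $i$ and an interval containing $i+1$. Hence $x^{b'}=x^a$, and the supports of $x^b$ and $x^{b'}$ are adjacent only along side $i$. These two coprime monomials therefore generate $\mathcal I$. Their Koszul complex is the required sequence. ∎

**Proposition 4.5.** *All dimer bundles on $X$ are connected by silting mutations. If $0$ is interior, irreducible mutations suffice.*

*Proof.* **(Case 1)** Suppose that $0$ is a vertex, say $v_1$. The first coordinate defines $\varepsilon:L\to\mathbb Z$ with $\varepsilon(c)=1$. Since $D=D_1$, the function $\varepsilon\circ\rho$ is constant. Since $x_1$ has no zero on $X$, we may assume that this constant is zero without changing $E^\rho$. Moves preserve this condition, and congruent markings satisfying it are equal. Apply Lemmas 4.2 and 4.3.

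In the remaining cases, Lemmas 4.1–4.3 reduce us to comparing $\rho$ with $\rho'=\rho+1_Kc$ for a source component $K$.

**(Case 2)** Suppose that $0$ is interior. Then $K=\{k\}$, all arrows into $k$ lie in $D$, and no arrow out of $k$ does. By Proposition 2.2 and Step 2 of Proposition 3.2, the resolution of the simple module at $k$ gives an exact sequence
$$0\to E_k\to\bigoplus_{\mathrm{tl}\,b=k}E_{\mathrm{hd}\,b}\to\bigoplus_{\mathrm{hd}\,a=k}E_{\mathrm{tl}\,a}\to E_k(c)\to0.$$
By Lemma 2.4(1), $E^{\rho'}$ is obtained by two irreducible mutations.

**(Case 3)** Suppose that $0$ lies in the relative interior of side $i$, so that $\ell_i\ge2$ and $f_i\in R_0$. We first show that the strongly connected components of $Q_D$ are the $i$-strips.

If $j$ and $k$ lie in the same strip, then $\rho_k-\rho_j$ has a representative $a\in\mathbb Z^n$ with $a_i=a_{i+1}$. Applying (3.1) to $a$ and to $-a$ gives $a_i=0$. Multiplying the Laurent monomial with exponent $a$ by a power of $f_i$, we obtain a path of degree zero from $j$ to $k$. Conversely, a cycle of degree zero is a power of $f_i$, so it crosses no path of $Z_i$.

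Thus $K$ is the strip on which $\delta_i\circ\rho$ has some value $q$. By Theorem 2.3(3) and Lemma 4.3, some sequence of moves carries $\rho$ to a marking whose strip with value $q$ is thin. Apply the same moves to $\rho'$.

After each move, the difference of the two markings is still $c$ on the strip with value $q$ and $0$ elsewhere. Indeed, it is unchanged away from the mutated face, and it is constant on strips by Lemma 4.1. The mutated face is not a strip by itself, because it lies on the cycle $f_i$ and has no loop.

By Lemma 4.2 we may therefore assume that $K$ is thin. The arrows entering $K$ lie in $D$, so none of the arrows $u_t,b,b'$ does. Lemma 4.4 gives $E_t(c)\cong E_{t+1}[1]$ modulo $\mathrm{thick}\,U$ for all $t$. Apply Lemma 2.4(1). ∎

## 5. Derived equivalences of truncated Jacobian algebras

### 5.1. The pointed polygon as a derived invariant

For $F,F'\in\mathcal D^b(X)$, put
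$$H(F,F')=\bigoplus_{m\ge0}\mathrm{Hom}(F,F'(mc)).$$
This is a finitely generated $R$-module, by Proposition 3.2 and dévissage. For homogeneous $f\in R_{>0}$, with non-vanishing locus $X_f$, we have
$$H(F,F')_f=\bigoplus_{m\in\mathbb Z}\mathrm{Hom}_{X_f}(F,F'(mc)).\tag{5.1}$$
Let $T$ and $\Phi$ be as in Lemma 3.3. Then $\Phi$ induces $\Lambda'=H(E',E')\cong H(T,T)$. The central action of $R$ on the right hand side gives a graded homomorphism $\varphi:R\to Z(\Lambda')=R'$.

**Lemma 5.1.** *The map $\varphi$ is an isomorphism. An object $F$ vanishes on $X'_{\varphi(f)}$ if and only if $\Phi F$ vanishes on $X_f$.*

*Proof.* Let $\mathbb K$ be the fraction field of $R$. Apply (5.1) with $f=x_1\cdots x_n$, for which $X_f$ is a torus. Since the generator $T$ is generically non-zero, $H(T,T)\otimes_R\mathbb K$ is a non-zero product of matrix algebras over $\mathbb K$. So $\varphi$ is injective.

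The domain $R'$ is finite over $R$, so $R'\otimes_R\mathbb K$ is a field. It maps to the center of each matrix factor, and hence equals $\mathbb K$. As $R$ is normal, $\varphi$ is bijective.

Since $E'$ generates, (5.1) shows that $F$ vanishes on $X'_{\varphi(f)}$ exactly when $H(E',F[q])_{\varphi(f)}=0$ for all $q$. The same criterion holds for $\Phi F$ with the generator $T$, and $\Phi$ identifies the modules involved. ∎

**Lemma 5.2.** *If $\varphi:R\to R'$ is a graded isomorphism, then $\Delta'=g\Delta$ for some $g\in\mathrm{GL}_2(\mathbb Z)$. Moreover, $\varphi$ lifts to an isomorphism $X\cong X'$ that matches $\mathcal O(c)$ with $\mathcal O(c')$ and dimer bundles with dimer bundles.*

*Proof.* By uniqueness of Cox rings [ADHL, Section 1.4.2], $\varphi$ extends to an isomorphism $S\to S'$ that maps each $S_{[\mu]}$ onto some $S'_{[\mu']}$. An isomorphism between finitely generated graded torsion-free modules of rank one is homogeneous. To see this, compose its top and bottom components with those of its inverse.

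Hence the extension is graded with respect to an isomorphism $\alpha:L\to L'$ with $\alpha(c)=c'$. It induces $X\cong X'$, matching $\mathcal O(\mu)$ with $\mathcal O(\alpha\mu)$.

The differential of $\operatorname{Spec}S'\to\operatorname{Spec}S$ at the origin is an isomorphism of representations of $G'\cong G$. So $n=n'$, and $\alpha(\deg x_i)=\deg x'_{\sigma(i)}$ for a permutation $\sigma$. As an automorphism of $\mathbb Z^n$, this permutation maps $M$ onto $M'$. Dualizing gives $g$ with $gv_i=v'_{\sigma(i)}$.

Finally, a homeomorphism of $\mathbb T$ inducing $g$ carries a pair with marking $\rho$ to a pair with marking $\alpha\circ\rho$. ∎

**Theorem 5.3.** *The conditions (1)–(3) of Theorem 1.2 are equivalent.*

*Proof.* Lemmas 3.3, 5.1 and 5.2 give (1)$\Rightarrow$(2). Assume (2). After a homeomorphism, the two pointed polygons are equal. Then Proposition 3.2 gives (1), and Lemmas 4.1 and 4.3 give (3). Mutations preserve the pointed polygon, so (3)$\Rightarrow$(2). ∎

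### 5.2. Twist functors obtained via mutations

Let $y_i$ be a special point. The simple sheaves supported there are the fibers $\mathcal O_\chi$ of the line bundles, indexed by $\chi\in L_i$. Fix $j\in\mathbb Z/\ell_i$. The $\mathcal O_\chi$ with $\delta_i(\chi)=j$ form one orbit under $(c)$. The Koszul resolution shows that the only higher extensions among them are $\mathrm{Ext}^2(\mathcal O_\chi,\mathcal O_{\chi-c})=\mathbb C$.

So these sheaves form an exceptional cycle, or a single spherical object. By [BPP], they define an autoequivalence $\tau=\tau_{i,j}$ with triangles
$$\bigoplus_\chi\mathrm{Hom}^\bullet(\mathcal O_\chi,F)\otimes\mathcal O_\chi\to F\to\tau F,\qquad \tau^{-1}F\to F\to\bigoplus_\chi\mathrm{Hom}^\bullet(F,\mathcal O_\chi)^*\otimes\mathcal O_\chi.$$
If $X$ is not proper, we apply [BPP] to a smooth toric compactification. The twist fixes the objects supported on the boundary, so it descends to $\mathcal D^b(X)$. In particular,
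$$\tau^{-1}\mathcal O(\mu)\cong\begin{cases}\mathcal I\otimes\mathcal O(\mu)&\text{if }\delta_i(\mu)=j,\\ \mathcal O(\mu)&\text{otherwise.}\end{cases}\tag{5.2}$$

**Proposition 5.4.** *For each $\tau=\tau_{i,j}$, there is a dimer bundle $E$ that is connected to $\tau^{-1}E$ by at most three silting mutations. If $0$ is interior, each of them is a composite of irreducible mutations.*

*Proof.* By Theorem 2.3, choose $(\Gamma,D)$ with a thin $i$-strip. Translate the marking so that $\delta_i\circ\rho=j$ on this strip. We use the notation of Subsection 4.3.

The monomials $x^{u_t}$ involve neither $x_i$ nor $x_{i+1}$. Their product is thus a positive power of $f_i$ and has positive degree. So some $u_t$ lies in $D$. For each $t$, let $\bar t$ be the first of $t,t+1,\dots$ with $u_{\bar t}\in D$. Write
$$E=U\oplus P\oplus W,\qquad P=\bigoplus_{u_t\in D}E_t,\qquad W=\bigoplus_{u_t\notin D}E_t.$$

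Let $u_t\notin D$. A path in $Q_D$ from $t$ to a face belonging to $P$ either leaves the strip or equals $u_t\cdots u_{\bar t-1}$. Hence this path and a left $\mathrm{add}\,U$-approximation $E_t\to U'_t$ together form a left $\mathrm{add}(U\oplus P)$-approximation. Complete it to a triangle
$$E_t\to E_{\bar t}\oplus U'_t\to C_t.\tag{5.3}$$
Put $V=U\oplus\bigoplus C_t$. Then $E^*=V\oplus P$ is the left mutation of $E$ at $W$.

The map $E_t\to E_{\bar t}$ is invertible at $y_i$, and $\mathrm{Hom}^\bullet(U,\mathcal O_\chi)=0$ when $\delta_i(\chi)=j$. So $\mathrm{Hom}^\bullet(V,\mathcal O_\chi)=0$ for these $\chi$, and
$$\tau^{-1}E^*\cong V\oplus(\mathcal I\otimes P).$$
If $u_t\in D$, then Lemma 4.4 applies. Together with (5.3), it gives
$$\mathcal I\otimes E_t\cong E_{t+1}[1]\cong E_{\overline{t+1}}[1]\quad\text{modulo }\mathrm{thick}\,V.$$
The map $t\mapsto\overline{t+1}$ permutes the faces belonging to $P$. So $\mathcal I\otimes P\cong P[1]$ in the quotient, and $\tau^{-1}E^*$ is the left mutation of $E^*$ at $P$ by Lemma 2.4(1).

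Applying $\tau^{-1}$ to the first mutation, we see that $\tau^{-1}E^*$ is also a left mutation of $\tau^{-1}E$. The required chain is therefore
$$E,\quad E^*,\quad\tau^{-1}E^*,\quad\tau^{-1}E.$$

Suppose that $0$ is interior. Lemma 2.4(2) applies to the first and third mutations because $Q_D$ is acyclic. It applies to the second because every map between distinct summands of $P$ factors through $\mathrm{add}\,U$. ∎

### 5.3. Tilting complexes between truncated Jacobian algebras

Let $H\subset\mathrm{SL}_2$ be cyclic of order $\ell\ge2$. Let $\mathcal C\subset\mathcal D^b([\mathbb C^2/H])$ consist of the complexes supported at the origin. Its simple sheaves $s_j$ $(j\in\mathbb Z/\ell)$ are spherical. Let $\mathrm{Br}$ be the group generated by their twists $t_j$.

We use two results. First, $\mathrm{Stab}\,\mathcal C$ is connected [IUU, Theorem 1]. Second, given this, the central charge identifies $\mathrm{Stab}\,\mathcal C/(\mathrm{Br}\times\langle[2]\rangle)$ with the space of charges vanishing on no affine root, modulo the affine Weyl group [Bri, Theorem 1.3].

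**Lemma 5.5.** *Suppose that objects $z_j$ $(j\in\mathbb Z/\ell)$ generate $\mathcal C$ as a triangulated category, and that $\mathrm{Hom}^\bullet(z_j,z_{j'})\cong\mathrm{Hom}^\bullet(s_j,s_{j'})$ for all $j,j'$. Then some element of $\mathrm{Br}$ maps all $z_j$ to simple sheaves, up to a common shift.*

*Proof.* The $z_j$ form a simple-minded collection, so they are the simple objects of a bounded heart of finite length (see [KY]). Giving each $z_j$ the charge $\sqrt{-1}$ defines a stability condition. Its central charge is $\sqrt{-1}\,\theta$, where $\theta$ is real and vanishes on no root.

After a shift, $\theta$ is positive on $\sum_j[s_j]$. Some Weyl conjugate $\theta'$ is then positive on every $s_j$, so $\sqrt{-1}\,\theta'$ defines a stability condition with the standard heart. The two stability conditions lie in one orbit of $\mathrm{Br}\times\langle[2]\rangle$, and hence so do their hearts. ∎

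**Proposition 5.6.** *Let $T\in\mathcal D^b(X)$ be a tilting object whose endomorphism algebra is a truncated Jacobian algebra. Then $\beta T[d]$ is a dimer bundle for some integer $d$ and some composite $\beta$ of the functors $\tau_{i,j}^{\pm1}$.*

*Proof.* Use Lemmas 3.3, 5.1 and 5.2 to identify $X'$ with $X$. Then $T=\Phi E^\rho$ for a dimer bundle $E^\rho$ and an autoequivalence $\Phi$ that commutes with $(c)$ and preserves supports. Moreover, with $T_k=\Phi E_k$, we have isomorphisms of graded $R$-modules
$$H(T_j,T_k)\cong H(E_j,E_k).\tag{5.4}$$

**(Step 1)** Let $y_i$ be special. Consider the étale cover $\pi:[\mathbb C^2/H_i]\to X_i$, whose degree $h$ is the order of $c$ in $L_i$. For $F,F'$ supported at $y_i$, we have
$$\mathrm{Hom}^\bullet(\pi^*F,\pi^*F')=\bigoplus_{m=0}^{h-1}\mathrm{Hom}^\bullet(F,F'(mc)).$$
Also $\pi^*\mathcal O_\chi=s_{\delta_i(\chi)}$. Comparing the defining triangles gives $\pi^*\tau_{i,j}F\cong t_j\pi^*F$.

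Put $z_j=\pi^*\Phi\mathcal O_\chi$ for any $\chi$ with $\delta_i(\chi)=j$. Since $\Phi$ commutes with $(c)$ and restricts to an autoequivalence of the complexes supported at $y_i$, these objects satisfy Lemma 5.5. As $\pi^*$ is exact and faithful, some composite $\beta_i$ of the $\tau_{i,j}^{\pm1}$ sends all $\Phi\mathcal O_\chi$ to simple sheaves, up to a common shift. It fixes the objects supported at other points. Let $\beta=\prod_i\beta_i$.

**(Step 2)** Let $y$ be a closed point that is not special. The simple sheaves at $y$ form one orbit under $(c)$. Let $s$ be one of them, and let $p\le q$ be the lowest and highest degrees in which $F=\Phi s$ has cohomology.

For some $m$, a simple quotient of $\mathcal H^q(F)$ embeds in $\mathcal H^p(F)(mc)$. This gives a non-zero morphism $F\to F(mc)[p-q]$ that factors through a shifted simple sheaf. It corresponds to a non-zero morphism $s\to s(mc)[p-q]$, so $p=q$ and it is invertible. Thus $F$ is a shifted simple sheaf, and the shift is the same for the whole orbit.

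**(Step 3)** At every closed point $y$, the functor $\beta\Phi$ now permutes the simple sheaves up to a common shift. Let $s_y$ be their direct sum. Then $\mathrm{Hom}^\bullet(\beta T_k,s_y)$ is one-dimensional, in a degree independent of $k$. So every derived fiber of $\beta T_k$ is one-dimensional. Since $X$ is connected, there is $d$ such that all $\mathcal L_k=\beta T_k[d]$ are line bundles.

Let $X^\circ$ be the complement of the special points. The kernel of the character $c$ acts freely over $X^\circ$, so $X^\circ$ is the quotient stack of an open subset of $\operatorname{Spec}R$ by $\mathbb C^\times$. On $X^\circ$ we have $\mathcal L_k\cong T_k[d]$. Hence (5.1) and (5.4) give
$$\mathcal L_j^\vee\otimes\mathcal L_k\cong E_j^\vee\otimes E_k\quad\text{on }X^\circ.$$
This isomorphism extends over the finitely many missing points, because $X$ is smooth of dimension two. Every line bundle on $X$ has the form $\mathcal O(\mu)$. Therefore $\beta T[d]\cong E^{\rho+\mu}$ for a constant $\mu\in L$. ∎

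**Theorem 5.7.** *Let $T$ be a tilting complex over $A_D$ whose endomorphism algebra is a truncated Jacobian algebra. Then $T$ is an iterated silting mutation of $A_D$, and irreducible mutations suffice if $D$ is internal. All such $T$ are shifts of combinatorial tilting complexes if and only if $\ell_i=1$ for every side $i$ in $\Sigma$.*

*Proof.* We work in $\mathcal D^b(X)$. By Proposition 4.5, one mutation class $\mathcal M$ contains all dimer bundles. Autoequivalences permute the mutation classes, so $\mathcal M$ is stable under each $\tau_{i,j}$ by Proposition 5.4. It is stable under the shift, which is a mutation. Hence $T\in\mathcal M$ by Proposition 5.6.

If $D$ is internal, the same argument applies to irreducible mutations. For the shift, use Lemma 2.4(2) with $V=0$ and the acyclicity of $Q_D$.

If there is no special point, then $\beta$ is the identity in Proposition 5.6, so $T$ is a shift of a dimer bundle. If $y_i$ is special, then $\tau_{i,j}^{-1}E$ is a tilting object with endomorphism algebra $A_D$. By (5.2) it is a sheaf that is not locally free, so it is not a shift of a dimer bundle. ∎

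**Example 5.8.** The quotient singularity $\frac16(1,1,4)$ has the polygon with vertices $(1,2)$, $(-1,2)$ and $(0,-1)$. Its other lattice points are $(0,2)$, $(0,1)$ and $(0,0)$, and its only non-trivial symmetry is the reflection in the vertical axis. By Theorem 5.3, its truncated Jacobian algebras form exactly five derived equivalence classes. Two of these consist of $2$-representation infinite algebras, one for each interior point.

The top side has length two, and the other sides have length one. So for perfect matchings on the top side, all tilting complexes in Theorem 5.7 are shifts of combinatorial ones. At the remaining three lattice points, the mutations of Proposition 5.4 are also needed.
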